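\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbf V}
\newcommand{\ch}{\mathrm{c.h.}}
\newcommand{\Sh}{\mathcal S}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The lattice of convex sets in $\R^n$ has no finite basis of identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq2,$ the identities of the lattice of convex subsets of $\R^n$
do not follow from any finite set of them.
The same holds for the lattice of convex sets containing the origin,
and for every variety between the two.
The obstruction is a lattice of locally convex subsets of an unrolled
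thin ring, which no short identity can tell from a lattice of convex sets.
The identities are unchanged if $\R$ is replaced by any other ordered
field, and recognizing them is complete for the universal theory of
the reals.
The quasi-identities, on the other hand, are undecidable for $n\geq3,$
and form a $\Pi^1_1$-complete set for $n\geq4.$
\end{abstract}

\maketitle

\section{Notation, background, outline.}\label{S.intro}

Let $F$ be an ordered field.
We write $\ch(S)$ for the convex hull of a set $S\subseteq F^n,$ and
$\Conv(F^n)$ for the lattice of all convex subsets of $F^n,$ the empty
one included.
Its meet is intersection, and its join is the hull of the union.
The convex sets containing the origin form a sublattice
$\Conv(F^n)_{\geq\{0\}}.$

The variety generated by a lattice $L$ is written $\V(L).$
A variety is {\em finitely based} if it can be defined by finitely
many identities.
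Inequalities between lattice terms count as identities.
A {\em quasi-identity} is an implication from finitely many equations
to one equation.
The {\em depth} of a term is the height of its parse tree,
a variable having depth~$0.$

Two classical theorems will be used, over $\R$ and over its elementary
extensions.\medskip

\noindent{\bf Carath\'eodory's Theorem.} {\it
If $p_0\in S\subseteq F^n$ and $q\in\ch(S),$ then
$q\in\ch(p_0,p_1,\dots,p_n)$ for some $p_1,\dots,p_n\in S.$}\qed\medskip

\noindent{\bf Radon's Theorem.} {\it
Any family of at least $n+2$ points of $F^n$ can be split into two
subfamilies whose convex hulls meet.}\qed\medskip

We also need an exchange principle:
\begin{equation}\label{e.exch}
\text{if }p,q\in\ch(u_1,\dots,u_k),\text{ then }
q\in\ch(\{p\}\cup\{u_j\mid j\neq i\})\text{ for some }i.
\end{equation}
(Subtract from the weights of $q$ the largest possible multiple of
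the weights of $p.)$

The study of the identities of $\Conv(\R^n)$ was begun by
Huhn \cite{Huhn}, who showed that this lattice is
$(n{+}1)$-distributive and dually so.
Bergman \cite{Bergman} found further identities, and used them to show
that the inclusions
\begin{equation}\label{e.chain}
\V(\Conv(\R^1))\subset\V(\Conv(\R^2)_{\geq\{0\}})\subset\V(\Conv(\R^2))
\subset\V(\Conv(\R^3)_{\geq\{0\}})\subset\dots
\end{equation}
are strict.
One would like a complete list of the identities of each of these varieties.
For the first, a finite list was given by Semenova and
Wehrung \cite{SemW}.
Our main result, Theorem~\ref{T.main}, is that no later variety
in~(\ref{e.chain}) has one.

The proof occupies \S\S\ref{S.ring}--\ref{S.circle}.
We construct a lattice $L$ that looks locally like a lattice of convex
sets, but winds repeatedly around a ball.
If $L$ belonged to $\V(\Conv(\R^n)),$ its points could be represented
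by points of $F^n$ for an ordered field $F$ (\S\ref{S.rep}).
This representation turns out to be locally projective, up to
infinitesimals (\S\S\ref{S.walls}--\ref{S.coord}).
It must therefore return to its starting place after one turn, which
$L$ does not.

The next two sections can be read independently of that proof.
In \S\ref{S.field} we settle, for ordered fields, the question
raised in \cite[\S14]{Bergman} about changing the base field, and
determine the complexity of the identities.
Quasi-identities are treated in \S\ref{S.quasi}.
Sources of ideas are collected in \S\ref{S.notes}.

\section{A lattice that goes around more than once.}\label{S.ring}

Through \S\ref{S.circle}, an integer $n\geq2$ is fixed.
Choose a positive real number $\eta\leq1/1600,$ and put
$\delta=10\sqrt\eta,$ so that $\delta\leq1/4.$
Write points of $\R^n$ as pairs $(z,w)\in\mathbb C\times\R^{n-2}.$
Let $B$ be the closed unit ball, and let
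$$D=\ch\big(B\cup\{(z,0)\mid |z|^2\leq1+\eta\}\big),\qquad
Y=D\setminus B.$$
Thus $Y$ is a thin ring lying along the equator of $B.$
Its points have squared norm in $(1,1+\eta],$ so by the parallelogram law,
\begin{equation}\label{e.short}
\text{every segment contained in $Y$ has length less than }2\sqrt\eta.
\end{equation}
Each point of $Y$ is joined by such a segment to a point $(z,0)$
with $|z|>1,$ so its own complex coordinate has modulus greater
than $1/2.$
Hence if two points of $Y$ are at distance at most $3\sqrt\eta,$
the arguments of their complex coordinates differ, modulo $2\pi,$ by
less than $\delta.$

The use of the ball is that it hides distant points from one another.

\begin{lemma}\label{L.local}
Let $A\subseteq D$ and $y\in\ch(B\cup A)\setminus B.$
Then $y\in\ch(B\cup A'),$ where $A'$ is the set of points of $A$
within distance $3\sqrt\eta$ of $y.$
\end{lemma}
\begin{proof}
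We may assume that $y$ lies on a segment $[a,b]$ with
$a\in\ch(B\cup A')$ and $b\in\ch(A\setminus A'),$ and that $b\notin B.$
Every $p\in A\setminus A'$ satisfies
$$2\,p\cdot y=|p|^2+|y|^2-|p-y|^2<2-7\eta,$$
so $2\,b\cdot y<2-7\eta.$
As $|b|,|y|>1,$ this gives $|b-y|^2>7\eta.$
By~(\ref{e.short}), the segment $[y,b]$ contains a point $c\in B,$
and then $y\in[a,c].$
\end{proof}

Now unroll the ring.
Let $X$ be the set of pairs $x=(\bar x,\theta(x))\in Y\times\R$ such that
$\theta(x)$ is an argument of the complex coordinate of $\bar x.$
We call $\bar x$ the {\em projection} of $x.$
For $A\subseteq X$ and an interval $J\subseteq\R,$ put
$$c_J(A)=\ch\big(B\cup\{\bar a\mid a\in A,\ \theta(a)\in J\}\big).$$
By Lemma~\ref{L.local}, whether $\bar x\in c_J(A)$ does not depend
on $J,$ as long as $J$ has length at most $3$ and contains
$J_x=[\theta(x)-\delta,\,\theta(x)+\delta].$
Let $\gen A$ be the set of those $x\in X$ for which this relation holds.
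Note that for every $x\in\gen A$ there is an $a\in A$ with
$\theta(a)\in J_x.$

\begin{lemma}\label{L.closure}
The map $A\mapsto\gen A$ is a closure operator on $X.$
If $\theta$ varies by at most $1$ on $A,$ then $K\mapsto B\cup\bar K$
is an isomorphism from the lattice of closed subsets of $\gen A$ to
the interval $[B,\ \ch(B\cup\bar A)]$ of $\Conv(\R^n).$
\end{lemma}
\begin{proof}
The map is clearly extensive and isotone.
If $x\in\gen{\gen A}$ and $J=[\theta(x)-1,\,\theta(x)+1],$ then
$\bar x\in c_{J_x}(\gen A)\subseteq c_J(A),$ so $x\in\gen A.$

Suppose $\theta(A)$ lies in an interval $I$ of length at most $2.$
Enlarging $I$ by $2\delta$ at each end, we get an interval $J$ which
serves in the definition of $\gen A$ for every $x$ with $\theta(x)$
within $\delta$ of $I.$
By Lemma~\ref{L.local}, each point of $\ch(B\cup\bar A)\setminus B$
is the projection of exactly one such $x.$
So projection maps $\gen A$ bijectively onto
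$\ch(B\cup\bar A)\setminus B.$
If $I$ has length at most $1,$ this conclusion applies to every subset
of $\gen A,$ which gives the second assertion.
\end{proof}

Let $L=L_\eta$ be the lattice of closed subsets of $X.$
When working in a small part of $X,$ we shall use Lemma~\ref{L.closure}
to identify points with their projections, and $\gen A$ with
$\ch(B\cup A)\setminus B.$

\begin{proposition}\label{P.short}
If $(d+1)\delta\leq1,$ then $L_\eta$ satisfies every identity of
$\Conv(\R^n)_{\geq\{0\}}$ whose two sides have depth at most $d.$
\end{proposition}
\begin{proof}
Let $A=(A_1,\dots,A_m)$ be a tuple of elements of $L,$ and let
$\theta_0\in\R.$
Put $J=[\theta_0-1,\theta_0+1]$ and $K_i=c_J(A_i).$
We claim that for each term $t$ of depth $e\leq d,$
$$x\in t(A)\iff\bar x\in t(K)\qquad\text{whenever }
|\theta(x)-\theta_0|\leq1-(e+1)\delta.$$
For a variable this says that $A_i$ is closed, and the inductive step
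for meets is immediate.
Suppose $t=t_1\vee t_2.$
By induction, $c_{J_x}(t_1(A)\cup t_2(A))$ is the hull of $B$ and those
points of $Y\cap(t_1(K)\cup t_2(K))$ that have an argument in $J_x.$
By Lemma~\ref{L.local}, this set contains $\bar x$ if and only if
$t_1(K)\vee t_2(K)$ does.
This proves the claim.

The sets $K_i$ all contain $0.$
So the two sides of our identity, evaluated at $A,$ contain the same
points $x$ with $\theta(x)=\theta_0;$ and $\theta_0$ was arbitrary.
\end{proof}

Fix $r$ with $1<r<\sqrt{1+\eta},$ and for $\theta\in\R$ let
$y(\theta)=((re^{i\theta},0),\theta)\in X.$
These points project into the interior of $Y.$
Rotation of the complex coordinate acts on $X$ and on $L,$ carrying
$y(0)$ to any $y(\theta).$

\section{Representing the points of $X.$}\label{S.rep}

In this section and the next we assume, with a view to a contradiction, that
\begin{equation}\label{e.assume}
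L\in\V(\Conv(\R^n)).
\end{equation}

Take one variable for each element of $L,$ and for each lattice term $t$
in these variables let $[t]\in L$ be its value.
Suppose $\varphi$ is a map from terms to $\Conv(F^n)$ that respects
$\wedge$ and $\vee.$
We shall say that $u\in F^n$ {\em represents} $y\in X$ if for all terms~$t,$
$$u\in\varphi(t)\iff y\in[t].$$

\begin{lemma}\label{L.transfer}
There are an elementary extension $F$ of the ordered field $\R$ and a map
$\varphi$ as above, such that $y(0)$ has a representative, and such that
$F,$ with a predicate for each $\varphi(t),$ is $\omega$-saturated.
\end{lemma}
\begin{proof}
The point $y(0)$ is extreme in the hull of $B$ and $y(0).$
So both $a=\gen{y(0)}$ and $b=a\setminus\{y(0)\}$ belong to $L.$
Consider the following conditions on an elementary extension $F$ of $\R,$
sets $\varphi(t)\subseteq F^n,$ and a point $u\in F^n.$
Each $\varphi(t)$ is convex; $\varphi$ respects $\wedge$ and $\vee;$
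$u\in\varphi(s)$ whenever $[s]\geq a;$ and
$u\notin\varphi(t)$ whenever $[t]\leq b.$
These are first-order conditions, since a point in the join of two convex
sets lies in one of them or on a segment between them.

Given finitely many conditions of the last two kinds, let $s$ be the meet
of the terms occurring in the former, and $t$ the join of those in the latter.
Then $[s]\geq a$ and $[t]\leq b,$ so the inequality $s\leq t$ fails in $L.$
By~(\ref{e.assume}) it fails in $\Conv(\R^n),$ so our finitely many
conditions can be met with $F=\R.$
By compactness, the whole set of conditions has an $\omega$-saturated model.

In this model, $y(0)\in[t]$ implies $u\in\varphi(t).$
If $y(0)\notin[t],$ let $v$ be the variable with value $a.$
Then $[t\wedge v]\leq b$ and $u\in\varphi(v),$ so $u\notin\varphi(t).$
\end{proof}

Fix such $F$ and $\varphi,$ and for $K\in L$ let
$$E(K)=\bigcup\,\{\varphi(t)\mid[t]\subseteq K\}.$$
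The union is directed, so $E(K)$ is convex.
The following facts are immediate, and will be used without further comment:
\begin{equation}\label{e.E}
E(K)\cap E(K')=E(K\wedge K');\qquad
\text{if $u$ represents $y,$ then }\ u\in E(K)\iff y\in K.
\end{equation}

There is no reason for $E$ to preserve joins.
It does so, however, at representatives, as we now show.
Call a simplex $\sigma\subseteq X$ with at least two vertices {\em outer}
if its affine hull misses $B.$
Then $\sigma$ lies in a hyperplane missing $B,$ and so is a face of
$\ch(B\cup\sigma).$
Consequently, for elements $K_i\leq\gen\sigma$ of $L,$
\begin{equation}\label{e.face}
\textstyle(\bigvee_iK_i)\cap\sigma=\ch\big(\bigcup_i(K_i\cap\sigma)\big).
\end{equation}

\begin{lemma}\label{L.lift}
Let $\sigma$ be an outer simplex with vertices $y_1,\dots,y_k,$ and let $u$
represent a point $y$ in the relative interior of $\sigma.$
Then $u\in\ch(u_1,\dots,u_k)$ for some representatives $u_i$ of the $y_i.$

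For any such $u_i$ and any nonempty $I\subseteq\{1,\dots,k\},$ put
$\sigma_I=\ch(y_i\mid i\in I)$ and $S_I=\ch(u_i\mid i\in I).$
Then $S_I\subseteq E(\gen{\sigma_I}),$ and $S_I$ meets $E(K)$ only if
$\sigma_I$ meets $K.$
\end{lemma}
\begin{proof}
We first prove the second paragraph, assuming only that
$u\in\ch(u_1,\dots,u_k)$ and $u_i\in E(\gen{y_i})$ for all $i.$
The inclusion is clear.
Suppose $p\in S_I\cap E(K)$ but $\sigma_I\cap K=\emptyset.$
Then $p\in E(K')$ for $K'=K\wedge\gen{\sigma_I},$ and $K'$ misses $\sigma.$
By~(\ref{e.exch}), there is an $i$ such that $u$ lies in the hull of $p$
and the $u_j$ with $j\neq i.$
So $y\in K'\vee\bigvee_{j\neq i}\gen{y_j}.$
By~(\ref{e.face}), this puts $y$ in a proper face of $\sigma,$
a contradiction.

Now let $t_1,\dots,t_k$ be any terms with $[t_i]=\gen{y_i}.$
Then $u\in\bigvee_i\varphi(t_i).$
No joinand can be omitted, since $y\notin\bigvee_{j\neq i}\gen{y_j};$
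in particular, none is empty.
So $u\in\ch(u_1,\dots,u_k)$ for some $u_i\in\varphi(t_i).$
The terms with value $\gen{y_i}$ are closed under meets, so by saturation
we can choose the $u_i$ to work for all such terms at once.

If $y_i\in[t],$ then $[t\wedge t_i]=\gen{y_i},$ so $u_i\in\varphi(t).$
Conversely, if $u_i\in\varphi(t),$ then $u_i\in E([t]),$ and the first
paragraph of the proof, with $I=\{i\},$ gives $y_i\in[t].$
Thus $u_i$ represents $y_i.$
\end{proof}

\section{Sheets and walls.}\label{S.walls}

A point of $X$ may have many representatives, possibly far apart.
We shall group together those that can be reached from one another by
small moves.

Let $O$ be an open convex subset of $Y,$ regarded as a subset of $X,$
and let $u$ represent a point of $O.$
The {\em sheet} $\Sh(u,O)$ is the least subset of $F^n$ that contains $u$
and is closed under the following step.
If a member $v$ represents an interior point of an outer segment in $O,$
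and $v\in[v',v''],$ where $v'$ and $v''$ represent the ends of that segment,
then $v'$ and $v''$ are members.
We call such a segment $[v',v'']$ a {\em link}.
Any two members of the sheet are joined by a polygonal path made of
parts of links.
By Lemma~\ref{L.lift},
\begin{equation}\label{e.link}
\text{a link lies in $E(\gen O),$ and meets $E(K)$ only if $K$ meets $O.$}
\end{equation}
A point $v$ can represent only one point of $X,$ since $y\in\gen{y'}$ and
$y'\in\gen y$ imply $y=y'.$
We denote that point by $\pi(v).$

Call $O$ a {\em box} if it is an open parallelepiped, and every line that
meets $O$ and is parallel to one of its edges misses $B.$
The directions of the lines through $y(\theta)$ that miss $B$ form a
nonempty open set, which therefore contains a basis of $\R^n.$
So each $y(\theta)$ has arbitrarily small neighborhoods that are boxes.
Moving parallel to the edges and applying Lemma~\ref{L.lift}, we see that
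\begin{equation}\label{e.onto}
\text{if $O$ is a box, then $\pi$ maps $\Sh(u,O)$ onto $O.$}
\end{equation}

\begin{lemma}\label{L.o}
There is a point $o\in F^n$ that belongs to $E(K)$ for every $K\in L.$
\end{lemma}
\begin{proof}
Applying (\ref{e.onto}) to successive rotates of one box, we find that
every $y(\theta)$ has a representative.
Apply Radon's Theorem to representatives of the $n+2$ points
$y(0),y(2\pi),\dots,y(2\pi(n+1)).$
We get a partition of these points into sets $A$ and $A',$ and a point
$o\in E(\gen A)\cap E(\gen{A'}).$
Since $\gen A$ and $\gen{A'}$ are disjoint, $o\in E(\emptyset).$
\end{proof}

We next choose some data near $y(0).$
Regarding $y(0)$ as a vector, let $f^*(y)=(y-y(0))\cdot y(0).$
This affine function is negative on $B.$
Choose an $(n{-}1)$-simplex $\sigma^*$ in its zero set, lying in the
interior of $Y$ and having $y(0)$ in its relative interior.
For affine functions $f$ near $f^*,$ let $\sigma_f$ be the image of
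$\sigma^*$ in the hyperplane $f=0$ under projection parallel to $y(0).$
We can find a box $O$ about $y(0),$ and an open convex cone $\Lambda$ of
affine functions containing $f^*,$ such that for every $f\in\Lambda:$
\begin{itemize}
\item[(a)] $f$ is negative on $B,$ and $\sigma_f$ is an outer simplex;
\item[(b)] every zero of $f$ in $O$ lies in the relative interior
of $\sigma_f;$
\item[(c)] for each proper face $\tau$ of $\sigma_f,$ we have
$O\cap\gen\tau=\emptyset$ and $\tau\cap\gen O=\emptyset.$
\end{itemize}
Indeed, these statements hold for $f=f^*$ with $\{y(0)\}$ in place of $O.$
They persist nearby, since disjoint compact sets remain disjoint when
slightly enlarged.

\begin{lemma}\label{L.wall}
Let $u$ represent $y(0),$ and let $\Sh=\Sh(u,O).$
For each $f\in\Lambda$ there is an affine function $\lambda_f:F^n\to F$
such that for all $v\in\Sh,$
\begin{equation}\label{e.sign}
f(\pi(v))>0\implies\lambda_f(v)>0,\qquad
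f(\pi(v))<0\implies\lambda_f(v)<0.
\end{equation}
\end{lemma}
\begin{proof}
If $f$ has no zero in $O,$ a constant function will do.
Otherwise, by~(\ref{e.onto}), some $v_0\in\Sh$ represents a zero of $f.$
Apply Lemma~\ref{L.lift} to $v_0$ and $\sigma=\sigma_f,$ obtaining
$S=\ch(u_1,\dots,u_n)\ni v_0.$
The points $o,u_1,\dots,u_n$ are affinely independent.
For if not, Carath\'eodory's Theorem in dimension $n-1$ would put $v_0$ in
the hull of $o$ and $n-1$ of the $u_i,$ hence in $E(\gen\tau)$ for a proper
face $\tau$ of $\sigma,$ contrary to~(c).

Let $\Gamma$ be the union of the rays from $o$ through points of $S.$
This is an $n$-dimensional simplicial cone, whose boundary consists of the
rays through proper faces $S_I.$
We claim that no link meets this boundary.
Suppose a point $p$ of a link lies on the ray from $o$ through
$p'\in S_I.$
If $p\in[o,p'],$ then $p\in E(\gen{\sigma_I}),$ so $\gen{\sigma_I}$ meets $O$
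by~(\ref{e.link}).
If $p'\in[o,p],$ then $p'\in E(\gen O),$ so $\sigma_I$ meets $\gen O$ by
Lemma~\ref{L.lift}.
Both conclusions contradict~(c).
As $v_0\in\Gamma,$ it follows that $\Sh\subseteq\Gamma.$

Let $\lambda_f$ be the affine function that vanishes on $S$ and has
value $-1$ at $o.$
Take $v\in\Sh,$ and let $y=\pi(v).$
If $\lambda_f(v)\leq0,$ then $v\in\ch(\{o\}\cup S),$ so
$y\in\gen\sigma,$ and $f(y)\leq0$ by~(a).
If $\lambda_f(v)\geq0,$ then the segment $[o,v]\subseteq E(\gen y)$
meets $S,$ so $\gen y$ meets $\sigma,$ and (a) gives $f(y)\geq0.$
\end{proof}

\section{From signs to coordinates.}\label{S.coord}

We now show that (\ref{e.sign}) alone forces a sheet to be a projective
copy of $O,$ at least near $y(0)$ and up to infinitesimals.
No lattices appear in this section.

Let $F$ be any elementary extension of $\R.$
For tuples or matrices over $F,$ write $a\approx b$ if the entries of
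$a-b$ are infinitesimal.
For $v\in F^n$ put $\hat v=(v,1).$
Given a set $\Sh\subseteq F^n$ and a map $\pi:\Sh\to\R^n,$ call a matrix
$G\in\mathrm{GL}_{n+1}(F)$ a {\em chart for} $v\in\Sh$ if
$G\hat v=c\,(y',1)$ with $c>0$ and $y'\approx\pi(v).$

\begin{proposition}\label{P.rigid}
Let $n\geq2,$ let $O$ be an open neighborhood of a point $y^*\in\R^n,$ and
let $\Lambda$ be an open convex cone of affine functions, containing a
nonconstant function $f^*$ that vanishes at $y^*.$
Then $y^*$ has an open neighborhood $O'\subseteq O$ with the following property.

Suppose $\Sh\subseteq F^n,$ the map $\pi:\Sh\to O$ is surjective, and for
each $f\in\Lambda$ some affine function $\lambda_f$
satisfies~{\rm(\ref{e.sign})} on $\Sh.$
Then there is a matrix $G$ that is a chart for every $v\in\Sh$
with $\pi(v)\in O'.$
\end{proposition}
\begin{proof}
{\em Choice of $O'.$}
Take affine functions $l_1,\dots,l_n$ vanishing at $y^*,$ with sum $0,$
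such that $f^*,l_1,\dots,l_{n-1}$ are coordinates on $\R^n.$
For a small $\kappa>0,$ put
$$f_0=2(\kappa^2+f^*),\qquad f_j=\kappa^2-f^*+\kappa\,l_j\quad
(1\leq j\leq n).$$
The inequalities $f_i\geq0$ define a simplex $\Sigma\subseteq O$ with $y^*$ in
its interior, and $f_0,-f_1,\dots,-f_n$ belong to $\Lambda.$
Hence so does every nonzero combination
\begin{equation}\label{e.comb}
a_0f_0-a_1f_1-\dots-a_nf_n\qquad(a_i\geq0).
\end{equation}
We use $x_j=f_j/f_0$ as projective coordinates on $\Sigma.$
At $y^*$ they all equal $1/2.$
Let $O'$ be the part of the interior of $\Sigma$ where all $x_j<1.$\smallskip

{\em A simplex in $F^n.$}
Put $\lambda_0=\lambda_{f_0}$ and $\lambda_j=-\lambda_{-f_j}.$
For each nonempty $I\subseteq\{0,\dots,n\}$ there is a point of $O$ at which
$f_i>0$ for $i\in I$ and $f_i<0$ for $i\notin I.$
So the $\lambda_i$ take the same signs at some point of $\Sh.$
It follows that they are linearly independent: given a relation
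$\sum c_i\lambda_i=0$ with some $c_i>0,$ take $I=\{i\mid c_i>0\}.$
We may therefore write $1=\sum c_i\lambda_i.$
Here all $c_i$ are positive, since otherwise $I=\{i\mid c_i\leq0\}$ would
give $1\leq0.$
Thus the inequalities $\lambda_i\geq0$ define an $n$-simplex
$P\subseteq F^n.$\smallskip

{\em Extending $\pi$ to $P.$}
For small real $\epsilon>0,$ triangulate the simplex
$\{f_i\geq-\epsilon\text{ for all }i\}\subseteq O$ with mesh less
than $\epsilon.$
Send each vertex $y$ to a point of $\pi^{-1}(y),$ and extend affinely, over
$F,$ on each cell.
The facet $f_i=-\epsilon$ is sent into the half-space $\lambda_i<0,$ and this
implies that the image contains $P.$
Over $\R$ that is the usual degree argument: if the domain is identified
with $P,$ the straight-line homotopy from our map to the identity keeps the
boundary out of the interior of $P.$
For a fixed triangulation the implication is a first-order statement, so it
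also holds over $F.$

Thus each $p\in P$ lies in the hull of points of $\Sh$ whose images are the
vertices of a single cell.
For $p\notin\Sh,$ let $\pi(p)\in\Sigma$ be a limit point of such cells as
$\epsilon\to0.$
Then (\ref{e.sign}) holds at $p.$
Points of $\Sh\cap P$ already have their images in $\Sigma,$ so we now have
a map $\pi:P\to\Sigma$ satisfying~(\ref{e.sign}).

In particular, $\lambda_i(p)=0$ implies $f_i(\pi(p))=0,$ so each face of $P$
goes into the corresponding face of $\Sigma.$
Also, for $f\in\Lambda$ and $p_1,\dots,p_k\in P,$
\begin{equation}\label{e.M}
\text{if $f\circ\pi\geq0$ at $p_1,\dots,p_k,$ then $f\circ\pi\geq0$ on
$\ch(p_1,\dots,p_k),$}
\end{equation}
and likewise with $\leq,$ and hence with $=.$
For $f+\epsilon\in\Lambda$ when $\epsilon>0$ is small, and
$\lambda_{f+\epsilon}$ is positive at the $p_i,$ hence on their hull.
The case of $\leq$ uses $f-\epsilon.$\smallskip

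{\em Separating the variables.}
Put $\xi_j=\lambda_j/\lambda_0.$
Rescale the $\lambda_j$ by positive constants so that all $\xi_j$ equal $1$ at
some point of $\Sh$ whose image has all $x_j=1.$
For $c\geq0$ in $F,$ let $p_j(c)$ be the point of $P$ at which $\xi_j=c$ and
the other $\xi$'s vanish.
Its image lies on the corresponding edge of $\Sigma;$ let
$g_j(c)\in[0,\infty]$ be the value of $x_j$ there.
By (\ref{e.comb}) and (\ref{e.M}), $g_j$ is nondecreasing.

A point $p\in P$ with $\xi_j(p)=c$ lies in the hull of $p_j(c)$ and the
vertices of $P$ at which $\lambda_0=\lambda_j=0.$
By (\ref{e.M}), $\pi(p)$ therefore lies on the hyperplane
$f_j=g_j(c)f_0,$ read as $f_0=0$ if $g_j(c)=\infty.$
It follows that $g_j(1)=1,$ and that
\begin{equation}\label{e.sep}
x_j(\pi(p))=g_j(\xi_j(p))\quad\text{for all $j,$\quad if
$\xi_1(p),\dots,\xi_n(p)\leq1.$}
\end{equation}
It also follows that every $v\in\Sh$ with $\pi(v)\in O'$ has
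$0<\xi_j(v)<1$ for all $j.$
Taking $\pi(v)=y^*,$ we see that each $g_j$ takes the value $1/2$
somewhere on $(0,1).$\smallskip

{\em A functional equation.}
Fix $j\neq k,$ and write $g=g_j,$ $h=g_k.$
Let $c,t\in F$ lie in $[0,1],$ with $g(c)>0.$
The point with $\xi_j=tc,$ $\xi_k=1-t$ and the other $\xi$'s zero lies
between $p_j(c)$ and $p_k(1).$
The function $f_0-f_j/g(c)-f_k\in\Lambda$ vanishes at the images of those
two points.
So (\ref{e.M}) and (\ref{e.sep}) give
$$g(tc)/g(c)+h(1-t)=1.$$
Comparing this with its case $c=1,$ and using symmetry, we get
$$g(t)+h(1-t)=1,\qquad g(tc)=g(t)g(c),\qquad h(tc)=h(t)h(c)$$
for all $t,c\in[0,1].$
(If $g(c)=0$ or $h(c)=0,$ the relevant product formula follows
from monotonicity.)

Choose $t$ with $g(t)=1/2,$ and put $s=1/(1+t),$ so that $1-s=ts.$
Then $h(1-t)=1/2$ and $h(1-t^2)=3/4.$
Since $1-t=(1-t^2)s,$ we find in turn
$$h(s)=\tfrac23,\qquad g(ts)=\tfrac13,\qquad g(s)=\tfrac23,\qquad
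h(ts)=\tfrac13,\qquad h(t)=\tfrac12.$$
Thus $h(t)=h(1-t)=1/2.$
As $1/2$ lies between $t$ and $1-t,$ we have $h(1/2)=1/2,$ and
so $g(1/2)=1/2.$
Hence for $c\in[0,1]$ and positive integers $a,b,$ the inequality
$c^b\leq2^{-a}$ implies $g(c)^b\leq2^{-a},$ and likewise with $\geq.$
Therefore $g(c)\approx c.$

By (\ref{e.sep}), we now have $\xi_j(v)\approx x_j(\pi(v))$ for all $j$ and all
$v\in\Sh$ with $\pi(v)\in O'.$
Regard $(\lambda_0,\dots,\lambda_n)$ and $(f_0,\dots,f_n)$ as invertible linear
maps of $F^{n+1},$ and let $G$ be the first followed by the inverse
of the second.
Since $\lambda_0(v)$ and $f_0(\pi(v))$ are positive, $G$ is a chart for
all these $v.$
\end{proof}

Charts are essentially unique.

\begin{lemma}\label{L.unique}
Suppose $G$ and $G'$ are both charts for every member of a subset of $\Sh$
whose image under $\pi$ has nonempty interior.
Then $G'G^{-1}$ is a positive multiple of a matrix $\approx I.$
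\end{lemma}
\begin{proof}
Choose $v_0,\dots,v_n,v$ in that subset, lying over the vertices and the
barycenter of an $n$-simplex.
Let $w_i,w$ be the vectors $G\hat v_i,G\hat v,$ scaled to have last
coordinate~$1,$ and define $w'_i,w'$ from $G'$ in the same way.
Then $w=\sum a_iw_i$ and $w'=\sum a'_iw'_i$ with
$a_i\approx a'_i\approx1/(n+1).$
The matrix $M=G'G^{-1}$ satisfies $Mw_i=c_iw'_i$ and $Mw=cw'$ with $c_i,c>0.$
Comparing coefficients, $c_i/c=a'_i/a_i\approx1.$
Since $w_i$ and $w'_i$ are infinitesimally close to the $i$th member of one
real basis, $M/c\approx I.$
\end{proof}

\section{Coming full circle.}\label{S.circle}

\begin{theorem}\label{T.main}
Let $n\geq2.$
No lattice variety $\mathbf W$ with
$$\V(\Conv(\R^n)_{\geq\{0\}})\ \subseteq\ \mathbf W\ \subseteq\
\V(\Conv(\R^n))$$
is finitely based.
In particular, neither $\Conv(\R^n)$ nor $\Conv(\R^n)_{\geq\{0\}}$ has a
finite basis of identities.
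\end{theorem}
\begin{proof}
If $\mathbf W$ were finitely based, Proposition~\ref{P.short} would give
$L_\eta\in\mathbf W$ for all small~$\eta.$
So it suffices to refute~(\ref{e.assume}).

Assume (\ref{e.assume}).
Let $O$ and $\Lambda$ be as in \S\ref{S.walls}, and let $O'$ be the
neighborhood of $y(0)$ given by Proposition~\ref{P.rigid}.
Choose $N$ so large that $y(2\pi/N)\in O'.$
For $0\leq k\leq N$ let $y_k=y(2\pi k/N),$ and let $O_k$ and $O'_k$ be the
rotates of $O$ and $O'$ that surround $y_k.$
Thus $y_{k+1}\in O'_k.$
Start with a representative $u_0$ of $y_0.$
Given a representative $u_k$ of $y_k,$ put $\Sh_k=\Sh(u_k,O_k),$ and use
(\ref{e.onto}) to choose $u_{k+1}\in\Sh_k$ representing $y_{k+1}.$

Lemma~\ref{L.wall} and Proposition~\ref{P.rigid} apply after rotation.
They give a matrix $G_k$ that is a chart for all members of $\Sh_k$
lying over $O'_k,$ points of $X$ being replaced here by their projections.
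Take a box $O''\subseteq O'_k\cap O'_{k+1}$ about $y_{k+1}.$
The sheet $\Sh(u_{k+1},O'')$ lies in both $\Sh_k$ and $\Sh_{k+1},$ and maps
onto $O''.$
By Lemma~\ref{L.unique}, $G_kG_{k+1}^{-1}$ is a positive multiple of a
matrix $\approx I.$
Hence so is the product of these $N$ matrices, $G_0G_N^{-1}.$
Therefore $G_0$ is a chart for $u_N.$

Now $y_N$ and $y_0$ have the same projection.
Choose $v_0,\dots,v_n\in\Sh_0$ lying over the vertices of a simplex in $O'_0$
that has $y_0$ in its interior.
Then $G_0\hat u_N$ is a positive linear combination of the $G_0\hat v_i,$ so
$$u_N\in\ch(v_0,\dots,v_n)\subseteq E(\gen{O_0}).$$
Since $u_N$ represents $y_N,$ this gives $y_N\in\gen{O_0}.$
But $\theta(y_N)=2\pi,$ whereas $|\theta|\leq2\delta$ on $\gen{O_0}.$
\end{proof}

The lattices of polytopes, of compact convex sets, and of open bounded convex
sets in $\R^n$ have the same identities as $\Conv(\R^n),$ and the lattice of
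convex sets containing a given nonempty bounded set has the same identities as
$\Conv(\R^n)_{\geq\{0\}}$
(\cite{Huhn}; \cite[Proposition~13, Theorems~14 and~18, Corollary~20]{Bergman}).
So Theorem~\ref{T.main} applies to all of these.
Combining it with the one-dimensional result of \cite{SemW}, and the trivial
case $n=0,$ we get

\begin{corollary}
The variety $\V(\Conv(\R^n))$ is finitely based if and only if $n\leq1.$\qed
\end{corollary}

\section{Other fields, and the cost of checking an identity.}\label{S.field}

Although they have no finite basis, the identities of $\Conv(\R^n)$ can be
recognized by an algorithm, because a failure has a short certificate.
Identify a convex set $K\subseteq F^n$ with the cone
$\{0\}\cup\{c\,(x,1)\mid c>0,\ x\in K\}.$
Meets become intersections, and joins become sums.
We shall use Farkas' lemma, which holds over every ordered field, and its
standard consequences: the intersection of two finitely generated cones is
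finitely generated, and its dual is the sum of their duals.

\begin{lemma}\label{L.cert}
An inequality $p\leq q$ fails in $\Conv(F^n)$ if and only if one can attach
a vector $w_s\in F^{n+1}$ to each occurrence $s$ of a subterm of $p,$ and a
linear form $\lambda_t$ on $F^{n+1}$ to each occurrence $t$ of a subterm
of $q,$ so that:
\begin{itemize}
\item[(i)] each $w_s$ is zero or has positive last coordinate;
\item[(ii)] $w_{s\vee s'}=w_s+w_{s'}$ and $w_{s\wedge s'}=w_s=w_{s'};$
\item[(iii)] $\lambda_{t\wedge t'}=\lambda_t+\lambda_{t'}$ and
$\lambda_{t\vee t'}=\lambda_t=\lambda_{t'};$
\item[(iv)] $\lambda_t(w_s)\geq0$ whenever $s$ and $t$ are occurrences of the
same variable, while $\lambda_q(w_p)<0.$
\end{itemize}
\end{lemma}
\begin{proof}
Given such data, assign to each variable the cone generated by the vectors
attached to its occurrences in $p.$
By induction, $w_s$ lies in the value of $s,$ and $\lambda_t$ is nonnegative on
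the value of $t.$
So $w_p$ lies in the value of $p$ but not in that of $q.$

Conversely, start with a vector $w_p$ witnessing a failure, and work down
through $p$ to find vectors $w_s$ in the values of its subterms,
satisfying~(ii).
Shrink the value of each variable to the cone generated by its vectors.
The value of $q$ is now a finitely generated cone not containing $w_p.$
Choose $\lambda_q$ nonnegative on this cone and negative at $w_p,$ and work down
through $q,$ using the description of the dual of an intersection.
\end{proof}

\begin{theorem}\label{T.field}
For every ordered field $F$ and every $n,$ we have
$\V(\Conv(F^n))=\V(\Conv(\R^n)).$
\end{theorem}
\begin{proof}
The condition in Lemma~\ref{L.cert} is an existential sentence about $F.$
So it passes from $\Q$ to $F,$ and from $F$ to its real closure, and thence,
by Tarski's theorem, to $\R.$
It remains to pass from $\R$ to $\Q.$

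Take real data as in the lemma.
Let $K=(K_i)$ be the polytopes in $\R^n$ that it assigns to the variables, and
let $x\notin q(K)$ be the point corresponding to $w_p.$
Let $K_i^\epsilon$ be the closed $\epsilon$-neighborhood of $K_i.$
By compactness and induction on $q,$ we have
$\bigcap_\epsilon q(K^\epsilon)=q(K)$ (cf.\ \cite[Lemma~17]{Bergman}).
So $x$ lies outside the compact set $q(K^\epsilon)$ for some $\epsilon>0.$

The equations (ii), together with the equations $w_s=0$ for those $w_s$ that
vanish, define a rational subspace, in which rational points are dense.
A rational point of this subspace close enough to $(w_s)$ gives rational
polytopes $K'_i\subseteq K_i^\epsilon,$ and a point $x'\in p(K')$ that still
lies outside $q(K^\epsilon).$
So $p\leq q$ fails in $\Conv(\Q^n).$
\end{proof}

For a lower bound on complexity, we show that any statement of the same form
as Radon's Theorem is an identity in disguise.
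The device is a relative of those in \cite[\S3, \S6]{Bergman}.

\begin{lemma}\label{L.merge}
Let $n\geq1$ and $a_1,\dots,a_m,t\in\Conv(\R^n).$
Then the inequality
\begin{equation}\label{e.merge}
\textstyle
x\wedge(\bigvee_{j=0}^nz_j)\wedge\bigwedge_i(a_i\vee b_i)\ \leq\
\bigvee_i(x\wedge b_i)\ \vee\
\bigvee_j\big(x\wedge(t\vee\bigvee_{k\neq j}z_k)\big)
\end{equation}
fails for some convex sets $x,z_j,b_i$ if and only if every $a_i$ is nonempty
and $t$ is empty.
\end{lemma}
\begin{proof}
Suppose $q$ lies in the left side but not in the right.
Then $q\notin b_i,$ so $a_i\neq\emptyset.$
If $t$ contained a point $p_0,$ Carath\'eodory's Theorem would put $q$ in the
hull of $p_0$ and $n$ of the sets $z_k,$ hence in the right side.

Conversely, choose points $p_i\in a_i$ and a point $q$ different from all
of them.
Put $x=\{q\}$ and $b_i=\{2q-p_i\},$ and let the $z_j$ be the vertices of a
simplex with $q$ in its interior.
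The left side is $\{q\},$ and the right side is empty.
\end{proof}

Recall that $\exists\R$ is the class of problems reducible in polynomial time to
deciding existential sentences about the real field, and that $\forall\R$ is
the class of their complements.

\begin{theorem}\label{T.complexity}
For each $n\geq2,$ the set of identities of $\Conv(\R^n)$ is
$\forall\R$-complete.
\end{theorem}
\begin{proof}
Membership in $\forall\R$ follows from Lemma~\ref{L.cert}.
For hardness, consider the following problem.
Given a list of pairs $(I,J)$ of nonempty subsets of $\{1,\dots,m\},$ are there
points $p_1,\dots,p_m\in\R^n$ such that $\ch(p_i\mid i\in I)$ and
$\ch(p_j\mid j\in J)$ are disjoint for each pair listed?
By Lemma~\ref{L.merge}, the answer is yes if and only if (\ref{e.merge}) is not
an identity of $\Conv(\R^n),$ where the $a_i$ are now variables and
$$\textstyle t=\bigvee_{(I,J)}
\big((\bigvee_{i\in I}a_i)\wedge(\bigvee_{j\in J}a_j)\big).$$

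For $n=2$ this problem includes that of placing a set of vertices so that each
of several given graphs on them is drawn with straight edges and no crossings.
The latter is $\exists\R$-complete (Kyn\v cl \cite{Kyncl};
see Cardinal and Kusters \cite{CK}).

To pass from $n$ to $n+1,$ add an index $0$ and the pair
$(\{0\},\{1,\dots,m\}),$ and replace each $(I,J)$ by the two pairs
$(I\cup\{0\},J)$ and $(I,J\cup\{0\}).$
A solution in $\R^n$ yields one in $\R^{n+1}$ on placing $p_0$ outside $\R^n.$
Conversely, the new conditions say that no ray from $p_0$ meets both of the
hulls indexed by $I$ and $J.$
So projection from $p_0,$ onto a hyperplane separating it from the other
points, gives a solution in dimension $n.$
\end{proof}

\section{Quasi-identities.}\label{S.quasi}

Once hypotheses are allowed, there is no algorithm at all.
Let us call a {\em system} a finite list of conditions on unknown convex sets,
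each of which is a lattice equation, or says that some term is empty, or that
some term is nonempty.
By Lemma~\ref{L.merge}, a system is solvable in $\Conv(\R^n)$ if and only if a
certain quasi-identity fails there.
Its hypotheses are the equations of the system, and its conclusion
is~(\ref{e.merge}), with $t$ the join of the terms required to be empty.
A system can also express $s\not\leq t,$ by requiring a new unknown $a\leq s$ to
be nonempty and $a\wedge t$ to be empty.

We first show that a system can require an unknown to be a single point.
Let $n\geq2.$
Consider the cones in $\R^n$ that are sums of some of the $2n$ coordinate rays
and at most one of the lines $\R(e_i\pm e_j),$ $i\neq j.$
A {\em frame} in a lattice is a family of elements, indexed by these finitely
many cones, that satisfies all the relations $x\wedge y=z$ and $x\vee y=z$
holding among them.
It has a least element $\bot$ and a greatest element $\top,$ and we call the
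elements indexed by the coordinate rays its {\em rays}.

If $r$ and $r'$ are coordinate rays on the $i$th and $j$th axes, $i\neq j,$ then
for one of the lines $c=\R(e_i\pm e_j)$ we have $r'=(r\vee c)\wedge\R e_j,$
while $c\wedge\R e_j=\{0\}.$
So if one ray of a frame equals $\bot,$ then all do, and $\bot=\top.$
We call such a frame {\em trivial}.

\begin{lemma}\label{L.point}
A convex subset of $\R^n$ is a single point if and only if it is the least
element of a nontrivial frame in $\Conv(\R^n).$
\end{lemma}
\begin{proof}
For ``only if'', translate the cones themselves.
For the converse, we show by induction on $m\leq n$ that if $\Conv(\R^m)$
contains a nontrivial frame, then $m=n$ and $\bot$ is a point.
We may assume that $\top$ spans $\R^m$ affinely.
The $2n\geq m+2$ rays are nonempty, and the joins of two disjoint sets of them
meet in $\bot.$
So $\bot\neq\emptyset$ by Radon's Theorem; in particular $m>0.$
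Put the origin in the relative interior of $\bot,$ and let $U$ be the span
of $\bot.$

Suppose first that $U\neq\R^m.$
Sending $K$ to the cone it generates in $\R^m/U$ is a homomorphism on the convex
sets containing $\bot.$
It yields a nontrivial frame of cones with least element $\{0\}.$
Choose a nonzero vector $v_r$ in each of its $2n$ rays.
If $\sum c_rv_r=0,$ then $\sum_{c_r>0}c_rv_r$ lies in the joins of two disjoint
sets of rays, and so is zero.
Thus the linear dependencies among the $v_r$ form a vector sublattice
of $\R^{2n}.$
Such a sublattice has a basis of vectors with disjoint supports, and here each
support has at least two elements.
So its dimension is at most $n,$ and the $v_r$ span a space of dimension at
least $n.$
Hence $m=n$ and $U=\{0\},$ as required.

Now suppose $U=\R^m.$
Let $x$ be a ray of the frame, belonging to the $i$th axis, and let $y$ and $z$
be the elements indexed by $\R(e_i+e_j)$ and $\R e_j$ for some $j\neq i.$
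Then $x\wedge y=x\wedge z=\bot$ and $x\leq y\vee z.$
If $x$ were not contained in the closure of $\bot,$ some boundary point $b$ of
$\bot$ would be interior to $x.$
Near $b,$ both $y$ and $z$ would coincide with $\bot.$
A closed half-space supporting $\bot$ at $b$ would then contain $y$ and $z,$
hence $x,$ which is absurd.

So $\top$ lies in the closure of $\bot.$
Take a point of $\top\setminus\bot,$ and a hyperplane supporting $\top$ there.
Intersecting with this hyperplane is a homomorphism on the convex subsets
of $\top,$ and yields a nontrivial frame in dimension $m-1.$
This contradicts the inductive hypothesis.
\end{proof}

We shall encode tilings.
Given a finite set of tiles, with rules saying which may stand immediately to
the right of, or above, which, a {\em tiling} is an assignment of tiles to the
points of $\N\times\N$ that obeys the rules.\medskip

\noindent{\bf Theorem} (Berger \cite{Berger}; Harel \cite{Harel}){\bf .} {\it
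It is undecidable whether a tiling exists.
The existence of a tiling in which a given tile $\tau_0$ occurs at infinitely
many of the points $(i,0)$ is a $\Sigma^1_1$-complete problem.}\qed\medskip

\begin{theorem}\label{T.quasi}
For $n\geq3,$ the set of quasi-identities of $\Conv(\R^n)$ is undecidable.
For $n\geq4$ it is $\Pi^1_1$-complete, and so has no recursive basis.
\end{theorem}
\begin{proof}
Let $n\geq4.$
We construct a system that is solvable if and only if Harel's problem has a
positive answer.\smallskip

{\em Coordinates.}
Using Lemma~\ref{L.point}, introduce unknown points $v_0,\dots,v_4,b,$ with $b$
in the hull of the five $v_i$ but of no four of them.
Then the $v_i$ are the vertices of a simplex, with $b$ in its relative interior.
Choose positive multiples $e_i$ of the vectors $(v_i,1)$ with sum $(b,1).$
In the basis $e_0,\dots,e_4,$ convex subsets of the simplex become convex cones
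in the positive orthant of $\R^5.$
We let a vector stand for the point it determines.

Further points can be pinned down by betweenness conditions.
The point $\sum_{i\in I}e_i$ is the unique point of the face with vertex set $I$
such that $b$ lies between it and a point of the opposite face.
Next, suppose independent vectors $u,v,w$ and all their partial sums have been
pinned down.
Then $u+2v+w$ is the crossing point of the segments $[u+v,\,v+w]$ and
$[v,\,u+v+w],$ and $u+2v$ is its projection from $w$ onto $[u,v].$
So $u+v,\,v,\,w$ is again such a triple.
By Euclid's algorithm, we can reach any rational point on an edge of
the simplex.

Let $W$ be the face $x_4=0.$
For $i\leq3$ let $W_i$ be the part of the orthant where $x_4=x_i;$ it is the join
of $e_i+e_4$ and the other three vertices.
For cones $K,K'\leq W$ and an integer $k\geq1,$ the equation
$$\big(K\vee((k-1)e_i+ke_4)\big)\wedge W_i=(K'\vee e_4)\wedge W_i$$
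says that $K'$ is obtained from $K$ by multiplying the $i$th coordinate by $k.$
Hence a system can refer to the images of unknown cones in $W$ under the maps
$$M_k=\mathrm{diag}(1,k,k^2,1)\quad(k=2,3),\qquad S=\mathrm{diag}(1,1,1,2).$$
Put $\gamma(t)=e_0+te_1+t^2e_2,$ so that $M_k\gamma(t)=\gamma(kt).$\smallskip

{\em The system.}
Take unknown cones $C,Q,Z\leq W,$ and a cone $K_\tau\leq W$ for each tile $\tau.$
Let $K$ be the join of all the $K_\tau,$ and $K'$ the join of those with
$\tau\neq\tau_0.$
Below, $k$ ranges over $\{2,3\}.$
The sets described by coordinates are parts of $W,$ and are joins of points of
the kinds pinned down above.
\begin{itemize}
\item[(i)] $M_kC=C$ and $M_kQ=Q;$ \ $C\leq\{x_3=0,\ x_0-2x_1+x_2\geq0\};$
\ and $Q\wedge(\gamma(1)\vee e_3)=\{0\}.$
\item[(ii)] $\gamma(1)\leq K\leq C$ and $M_kK\leq K.$
\item[(iii)] $M_2K_\sigma\wedge K_\tau\leq Q$ if $\tau$ may not stand to the right
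of $\sigma,$ and $M_3K_\sigma\wedge K_\tau\leq Q$ if $\tau$ may not stand
above $\sigma.$
\item[(iv)] $Z\wedge\{x_3=0\}\leq Q$ and $Z\wedge\{x_3\geq x_0\}\leq Q;$
\ the cone $Z'=(Z\vee e_3)\wedge\{x_3=x_0\}$ satisfies
$\gamma(1)+e_3\leq Z'$ and $M_2Z'\leq Z';$
\ and $SM_2(Z\wedge(K'\vee e_3))\leq Z.$
\end{itemize}

{\em From a solution to a tiling.}
By (i), each $x\in C$ satisfies $t^2x_0-2tx_1+x_2\geq0$ for all $t=2^i3^j$ with
$i,j\in\mathbb Z,$ hence by density for all $t>0.$
If equality holds at some $t>0,$ then $t$ is a double root, and $x$ is a
multiple of $\gamma(t).$
So $\gamma(t)$ can be a sum of elements of $C$ only if each is a multiple
of $\gamma(t).$
By (ii), for each $(i,j)\in\N\times\N$ the vector $\gamma(2^i3^j)$ lies in $K,$
hence in some $K_\tau.$
Place such a tile $\tau$ at $(i,j).$
By (i), no vector $\gamma(2^i3^j)+he_3$ with $h\geq0$ lies in $Q,$ so (iii) shows
that we have a tiling.

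Let $Z_i=\{h\geq0\mid\gamma(2^i)+he_3\in Z\}.$
The first two conditions of (iv) give $Z_i\subseteq(0,1),$ and the conditions on
$Z'$ give $Z_i\neq\emptyset.$
The last condition gives $2Z_i\subseteq Z_{i+1}$ whenever the tile at $(i,0)$ is
not $\tau_0.$
This cannot hold for all large $i,$ so $\tau_0$ occurs at infinitely many
points $(i,0).$\smallskip

{\em From a tiling to a solution.}
Given a tiling of the required sort, let $w_i\geq0$ be least such that $\tau_0$
occurs at $(i+w_i,0).$
Let $K_\tau$ be generated by the $\gamma(2^i3^j)$ such that $\tau$ occurs at
$(i,j),$ and put
\begin{gather*}
C=\{x\in W\mid x_3=0,\ x_1^2\leq x_0x_2\},\qquad
Q=\{0\}\cup\{x\in W\mid x_1^2<x_0x_2\},\\
Z=Q\cup\{c\,(\gamma(2^i)+he_3)\mid i\in\N,\ c>0,\ 0<h<2^{-w_i}\}.
\end{gather*}
A positive combination of $\gamma(t)+he_3$ and $\gamma(t')+h'e_3$ with $t\neq t'$
lies in $Q.$
This shows that $Z$ is convex, and that the only vectors of $K_\tau$ outside $Q$
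are multiples of its generators.
Conditions (i)--(iii) follow.
Condition (iv) holds because $Z'$ consists of $Q\cap\{x_3=x_0\}$ and the
multiples of the vectors $\gamma(2^i)+e_3,$ and because $w_{i+1}=w_i-1$ when the
tile at $(i,0)$ is not $\tau_0.$

This proves $\Pi^1_1$-hardness for $n\geq4.$
For $n=3,$ omit the vertex $e_3,$ the unknown $Z,$ and condition~(iv).
The remaining system is solvable if and only if a tiling exists.\smallskip

{\em The upper bound.}
Suppose a quasi-identity fails at $K_1,\dots,K_m\in\Conv(\R^n).$
Passing to a countable elementary substructure of $(\R,K_1,\dots,K_m),$ we see
that it fails in $\Conv(F^n)$ for some countable Archimedean ordered field $F.$
This last statement is $\Sigma^1_1,$ so it remains to prove the converse.

For $F\subseteq\R,$ taking real convex hulls embeds $\Conv(F^n)$ in
$\Conv(\R^n).$
Indeed, this map clearly preserves joins.
Given two finite subsets of $F^n,$ the pairs of real weight vectors on them that
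have the same barycenter form a polytope defined over $F,$ whose vertices
therefore have coordinates in $F.$
This shows that the map preserves meets, and, on taking one of the sets to be a
singleton, that it is injective.
\end{proof}

\section{Notes on related work.}\label{S.notes}

Proving that no finite basis exists by means of a structure that is standard
locally but not globally is an old strategy.
In lattice theory, a well-known instance is Haiman's theorem on lattices of
permuting equivalence relations \cite{Haiman}.
The passage from an identity to points and their minimal join-covers, in
Lemma~\ref{L.lift}, is in the spirit of the work of Santocanale and
Wehrung \cite{SanW}.
They showed that the variety of all $n$-distributive lattices is generated by
its finite members and has a decidable equational theory, answering questions
of Huhn.

Proposition~\ref{P.rigid} is a local, non-Archimedean version of the fundamental
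theorem of projective geometry, and \S\ref{S.circle} imitates the continuation
of a developing map along a path.
Gruber's description \cite{Gruber} of the endomorphisms of the lattice of convex
bodies is a rigidity theorem of a related kind.
It is not enough for our purpose, since membership in a variety supplies no
homomorphism into $\Conv(\R^n).$

For the full first-order theories of structures of convex sets in dimension at
least~$2,$ undecidability is known from work of Grzegorczyk \cite{Grz} and
Tressl \cite{Tressl}.
Theorem~\ref{T.quasi} shows that from dimension $3$ on, quasi-identities
already suffice.
Our frames are adapted from those of von~Neumann, which have long been used to
prove word problems for modular lattices unsolvable \cite{Lipshitz}.
Here convexity is essential, since the lattice of subspaces of a fixed $\R^n$ has
a decidable theory, by Tarski's theorem.

\section{Three questions.}\label{S.questions}

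The proof of Theorem~\ref{T.main} shows that a basis must contain identities of
unbounded depth, but it does not write such identities down, and says nothing
about the number of their variables.
Does $\Conv(\R^2)$ have a basis of identities in finitely many variables?

Are the quasi-identities of $\Conv(\R^2)$ decidable?
Lemma~\ref{L.point} holds in the plane, but the proof of Theorem~\ref{T.quasi}
uses a third dimension to move planar sets about.

Finally, the question in \cite[\S14]{Bergman} also mentions ordered division
rings, which Theorem~\ref{T.field} does not cover.
If $F$ is an ordered division ring and $\Conv(F^2)$ satisfies all identities of
$\Conv(\R^2),$ must $F$ be commutative?

\end{document}
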